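# The two-thirds conjecture for trees of linear maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Havet, Reed, Stein and Wood conjectured that every graph $G$ with $\delta(G)\ge\lfloor 2k/3\rfloor$ and $\Delta(G)\ge k$ contains every tree $T$ with $k$ edges. Pokrovskiy, Versteegen and Williams proved this for large trees of constant maximum degree. We prove it whenever $\Delta(T)\le ck$, where $c>0$ is an absolute constant. For arbitrary trees, we prove it up to a constant factor in the bound on $\Delta(G)$, and minimum degree $(1/2+\eta)k$ already suffices for this. The order of $G$ is unrestricted throughout.

## 1. Introduction

**Conjecture** (Havet, Reed, Stein and Wood [5]). Every graph $G$ with $\delta(G)\ge\lfloor 2k/3\rfloor$ and $\Delta(G)\ge k$ contains every tree $T$ with $k$ edges.

To our knowledge, the best previous results are the following.

- Pokrovskiy, Versteegen and Williams [10] proved the conjecture when $\Delta(T)$ is bounded by a constant and $k$ is large.
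- Besomi, Pavez-Signé and Stein [2] proved an approximate version when $|G|=O(k)$ and $\Delta(T)\le k^{1/49}$.
- Reed and Stein [11] proved the conjecture when $|G|=k+1$ is large.
- Havet, Reed, Stein and Wood [5] proved it when $\delta(G)\ge(1-\gamma)k$ for a small constant $\gamma$. They also proved it when $\Delta(G)\ge f(k)$, for a rapidly growing function $f$.
- Hyde and Reed [6] showed that $\delta(G)\ge k/2$ and $\Delta(G)\ge g(k)$ force every $k$-edge tree, for a large function $g$.
- Davoodi, Piguet, Řada and Sanhueza-Matamala [4] embedded all large $k$-edge trees when $|G|=O(k)$, $\delta(G)\ge(1+\eta)k/2$, and a positive proportion of the vertices have degree at least $(1+\eta)k$.

We raise the constant degree bound of [10] to a linear one, keeping both conjectured bounds on $G$ exact.

**Theorem 1.** There is $c>0$ such that, for every $k$, every graph $G$ with $\delta(G)\ge\lfloor 2k/3\rfloor$ and $\Delta(G)\ge k$ contains every $k$-edge tree $T$ with $\Delta(T)\le ck$.

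We also show that a linear bound on $\Delta(G)$ suffices for all trees.

**Theorem 2.** For every $\eta>0$ there is $C$ such that, for every $k$, every graph $G$ with $\delta(G)\ge(1/2+\eta)k$ and $\Delta(G)\ge Ck$ contains every $k$-edge tree.

The constant $1/2$ is optimal, as paths in unbalanced complete bipartite graphs show. The two theorems combine into one statement about all trees.

**Corollary 3.** There is an absolute constant $C$ such that every $k$-edge tree $T$ is contained in every graph $G$ with
$$\delta(G)\ge\lfloor 2k/3\rfloor\qquad\text{and}\qquad \Delta(G)\ge\max\{k,\ C\Delta(T)\}.$$

*Proof.* If $\Delta(T)\le ck$, use Theorem 1. Otherwise $\Delta(G)\ge Cck$. For $k\ge10$ use Theorem 2 with $\eta=1/10$, and for $k<10$ use the function $f$ of [5]. ∎

We do not compute $c$, and we do not settle the exact conjecture for trees with $\Delta(T)>ck$.

**Tools and credit.** Besides the regularity lemma [9] and textbook results, our main input is the Erdős–Sós theorem: *a graph of average degree greater than $k-1$ contains every $k$-edge tree.* It was proved in 2026 by GPT-6 Astra; see Wood [13] and Riordan and Scott [12].

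As in [10], we reduce to a dense problem and then analyse near-extremal graphs. Two ingredients of [10] are unavailable for trees of linear degree: the hyperstability theorem and the spanning tree theorem of [8]. They are replaced by Section 3 and Lemma 10. Cutting a tree at boundedly many vertices goes back to [1], and the hypothesis of Lemma 9 is a skew fractional matching in the spirit of [4]. The switching in Lemma 10 follows [3, 7], and the recolouring in Lemma 12 is a variant of one in [10].

## 2. Preliminaries

We assume that $k$ is large unless stated otherwise. Root $T$ at a vertex $r$ such that each component of $T-r$, called a *branch*, has at most $(k+1)/2$ vertices. Write $T(v)$ for the subtree formed by $v$ and its descendants. Divide the branches into two forests $F_1,F_2$ with $|F_1|\ge|F_2|$ and $|F_1|$ as small as possible.

**Lemma 4.** We have $|F_2|\le k/2$ and $|F_1|\le\lfloor2k/3\rfloor$. If $|F_1|>0.66k$, then $F_1$ consists of two branches. In that case $T$ has three branches of order between $0.32k$ and $0.34k$, and the others have fewer than $0.02k$ vertices in total.

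*Proof.* By minimality, each branch in $F_1$ has at least $|F_1|-|F_2|$ vertices. If $|F_1|>2k/3$, this exceeds $|F_1|/2$, so $F_1$ is a single branch, which is impossible.

Suppose $|F_1|>0.66k$. Then no union of branches has order in $[0.34k,0.66k]$. So each branch of $F_1$ has order in $(0.32k,0.34k)$, and there are two of them. Adding one of these shows that no union of branches of $F_2$ has order in $[0.02k,0.32k]$. Since $k/3\le|F_2|<0.34k$, some branch of $F_2$ has order greater than $0.32k$, and the claim follows. ∎

Let a rooted forest have a distinguished set of vertices, called *seeds*, which includes the roots. Its *pieces* are the components left after deleting all edges from seeds to their children.

**Lemma 5.** Fix $\beta\in(0,1)$. In a rooted forest on at most $k+1$ vertices, one can choose at most $3/\beta$ non-root seeds so that every piece has at most $\beta k$ vertices.

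*Proof.* Repeatedly take a lowest vertex whose remaining subtree has more than $\beta k/2$ vertices, make it a seed, and remove that subtree. This happens at most $3/\beta$ times. Each piece has at most $\beta k/2+3/\beta$ vertices. ∎

The *$t$-core* of a graph is obtained by repeatedly deleting vertices of degree less than $t$. If $Q$ is the set of deleted vertices, then at most $t|Q|$ edges meet $Q$. Hence
$$\sum_{v\in Q}d(v)\le2t|Q|.\tag{1}$$

## 3. Proof of Theorem 2

In this section, fix $0<\eta\le1/100$. Let $T$ be any $k$-edge tree, and let $G$ be a graph with $\delta(G)\ge(1/2+10\eta)k$ that does not contain $T$.

### Closures and shadows

Put $\Phi(U)=e(G[U])-(1/2+\eta)k|U|$. The Erdős–Sós theorem gives $\Phi(U)\le-\eta k|U|$.

The function $\Phi$ is supermodular. So among the supersets of a set $W$ there is a unique largest maximiser $\overline W$ of $\Phi$, and $W\mapsto\overline W$ is monotone. Call sets of the form $\overline W$ *closed*. They have the following properties.

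- **(C1)** $|\overline W|\le|W|/\eta$. In particular, $\emptyset$ is closed.
- **(C2)** A vertex outside a closed set $U$ has fewer than $(1/2+\eta)k$ neighbours in $U$.
- **(C3)** If $U$ is closed and $t\le\eta k$, then at most $|S|/\eta$ vertices of $G-(U\cup S)$ lie outside its $t$-core.

Indeed, (C1) follows from $-k|W|\le\Phi(\overline W)\le-\eta k|\overline W|$, and (C2) from maximality. For (C3), adding $S$ to $U$ lowers $\Phi$ by at most $k|S|$. Adding the vertices outside the core, in order of deletion, then raises $\Phi$ by at least $\eta k$ each time.

Set $\theta=\eta^3/4$.

**Lemma 6.** Let $U$ be closed, $|S|\le2k$ and $v\in S$. Call a vertex outside $U\cup S$ *free* if it has at least $\eta k$ neighbours outside $U\cup S$. If $v$ has at least $2\eta k$ free neighbours, then every rooted tree on at most $\theta k$ vertices embeds in $G-(U\cup S)$ with its root adjacent to $v$.

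*Proof.* By (C3) and (1), at most $2\theta k(2k/\eta)/(\eta k)=\eta k$ free vertices lie outside the $\theta k$-core of $G-(U\cup S)$. Start at a neighbour of $v$ in the core and embed greedily. ∎

Let $\operatorname{Sh}(W)$ be the set of vertices with at least $\eta k$ neighbours in $W$. With $h=2\lceil3/\theta\rceil+2$, define
$$U_0=\overline W,\qquad U_{i+1}=\overline{U_i\cup\operatorname{Sh}(U_i)},\qquad \Lambda(W)=U_h.$$
The operator $\Lambda$ is monotone.

**Lemma 7.** Let $F$ be a rooted forest on at most $(k+1)/2$ vertices. Every injection of its roots into $V(G)\setminus\Lambda(W)$ extends to an embedding of $F$ in $G-W$.

*Proof.* Apply Lemma 5 with $\beta=\theta$. We embed the pieces from the top down, so that a vertex with $j$ seeds among its proper ancestors avoids $U_{h-2j}$.

Let $S$ be the current image, and suppose the next piece hangs from a seed embedded at $v\notin U_{i+2}$. Then $v$ has fewer than $\eta k$ neighbours in $U_{i+1}$, so it has at least $8\eta k$ outside $U_{i+1}\cup S$. Likewise, each of these has at least $8\eta k$ neighbours outside $U_i\cup S$. Apply Lemma 6 with $U=U_i$. ∎

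Put $K=\eta^{-10}$ and $K'=\eta^{-1}((K+1)/\eta)^h$.

**Proposition 8.** Every set $W$ satisfies $|\operatorname{Sh}(W)|\le K|W|$, and hence $|\Lambda(W)|\le K'|W|$.

*Proof.* Suppose not. Let $H$ be a largest set with $|\operatorname{Sh}(H)|>K|H|$, and put $Z=\operatorname{Sh}(H)$. By (C1) and the choice of $H$, we have $|\Lambda(W)|\le K'|W|$ whenever $|W|\ge|Z|$. We shall embed $T$.

**Step 1: three auxiliary sets.** For each vertex $v$, fix $\Gamma(v)\subseteq N(v)$ of size $\lceil(1/2+10\eta)k\rceil$. Define
$$\pi(z,v)=\mathbf 1[v\in\Gamma(z)]+\frac1k\big|\{w\in\Gamma(z):v\in\Gamma(w)\}\big|,$$
and extend $\pi$ additively to sets. Then $\pi(z,v)\le2$ and $\pi(z,V(G))\le2k$. Let
$$U=\overline{H\cup\{v:\pi(Z,v)\ge\eta^{-2}k\}}.$$
By (C1), $|U|\le(\eta^9+2\eta)|Z|\le|Z|/5$.

Choose $W_0\supseteq Z\cup U$ to maximise $|\Lambda(W_0)|-2K'|W_0|$. The maximum is at least $-4K'|Z|$ and at most $-K'|W_0|$, so $|W_0|\le4|Z|$. For every $S$, maximality and monotonicity give
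$$|\Lambda(W_0\cup S)\setminus\Lambda(W_0)|\le2K'|S|.\tag{2}$$

Let $B$ consist of $\Lambda(W_0)$ and all vertices that lie in $\Gamma(z)$ for at least $k/K'$ vertices $z\in Z$. Then $|B|\le5K'|Z|$.

**Step 2: hubs and ports.** By (C2), each $z\in Z\setminus U$ has $|\Gamma(z)\setminus U|\ge9\eta k$. So there is $Z_1\subseteq Z\setminus U$ with $|Z_1|\ge2|Z|/5$ for which one of the following holds.

- *Exit case:* $|\Gamma(z)\setminus B|\ge4\eta k$ for all $z\in Z_1$.
- *Return case:* $|\Gamma(z)\cap(B\setminus U)|\ge4\eta k$ for all $z\in Z_1$.

In the return case, let $D$ be the bipartite graph between $Z_1$ and a disjoint copy of $B\setminus U$ that joins $z$ to the members of $\Gamma(z)$. Make the following deletions for as long as possible, ignoring $D$ in the exit case.

- Delete a vertex of $H$ with fewer than $\eta^{-8}k$ remaining neighbours in $Z_1$.
- Delete a vertex of the copy of $B\setminus U$ with remaining $D$-degree below $\rho k$, where $\rho=\eta/(25K')$.
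- Delete a vertex of $Z_1$ with fewer than $\eta k/2$ remaining neighbours in $H$, or with remaining $D$-degree below $2\eta k$.

Counting the edges removed by the first two rules, the number of vertices deleted from $Z_1$ is at most
$$\frac{\eta^{-8}k|H|}{\eta k/2}+\frac{\rho k|B|}{2\eta k}\le\frac{|Z|}5.$$
Call the survivors in $H$ *hubs* and those in $Z_1$ *ports*. Both exist. From now on $D$ denotes the surviving graph.

**Step 3: usable ports.** Given a set $S$, call a port $z$ *usable* if:

1. $\pi(z,S\setminus U)\le\eta^2k$;
2. $z$ lies in the $\eta k$-core of $G-(U\cup S)$;
3. in the exit case, $z$ has at least $2\eta k$ neighbours outside $\Lambda(W_0\cup S)$;
4. in the return case, $z$ lies in the $(\rho k/2)$-core of $D-S$, where $S$ is deleted from both sides.

Condition 1 fails for at most $\eta^{-4}|S|$ ports, by the definition of $U$. Condition 2 fails for at most $(1+1/\eta)|S|$ ports, by (C3). Condition 3 fails for at most $2K'|S|(k/K')/(2\eta k)=|S|/\eta$ ports, by (2) and the definition of $B$.

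For condition 4, degrees in $D$ lie in $[2\eta k,k]$ on the port side and in $[\rho k,\eta^{-2}k]$ on the other side. By (1), the set $Q$ of vertices of $D-S$ outside the core satisfies
$$\sum_{v\in Q}(d_D(v)-\rho k)\le(1+\eta^{-2})k|S|.$$
So $Q$ contains at most $(1+\eta^{-2})|S|/\eta$ ports.

In total, at most $2\eta^{-4}|S|$ ports are unusable. Thus, if $|S|\le3\eta^{-3}k$, every hub is adjacent to a usable port.

**Step 4: preparing the tree.** Apply Lemma 5 to $T$ with $\beta=\rho/2$. An *end piece* is a piece containing no seed. Name the colour classes $X,Y$ so that the end pieces hanging from seeds in $Y$ have at most $k/2$ vertices in total.

For each seed $y\in Y$, add to the seeds its parent and those of its children that have a seed as a descendant. The number of seeds is still bounded in terms of $\eta$. Now every neighbour of a seed in $Y$ is a seed or the top vertex of one of the end pieces just counted.

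**Step 5: embedding.** We embed from the top down, postponing the end pieces of at most $1/\eta$ seeds. At each stage, $S$ consists of the used vertices together with the sets $\{v:\pi(z,v)\ge\eta^2\}$, one for each port $z$ carrying such a seed. Each of these sets has size at most $2k/\eta^2$, so $|S|\le3\eta^{-3}k$.

If $r\in X$, put it on a hub. Repeatedly take an unembedded child $y$ of a vertex placed on a hub, and put $y$ on a usable port $z$ adjacent to that hub. (If $r\in Y$, begin with $y=r$ and any usable port.) Continue as follows.

- *If $y$ is a seed,* put its seed children on unused hubs adjacent to $z$. If its end pieces have at most $\eta k$ vertices in total, embed them greedily using condition 2. Otherwise postpone them.
- *If $y$ is not a seed, in the exit case,* put its at most $\beta k$ children outside $\Lambda(W_0\cup S)$ using condition 3. Embed the rest of $T(y)$ outside $W_0\cup S$ by Lemma 7. Note that $z\in W_0$.
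- *If $y$ is not a seed, in the return case,* embed the non-seed vertices of its piece greedily in the core from condition 4, using distinct vertices of $G$. Vertices of $Y$ land on ports. The seeds of this piece lie in $X$; put them on unused hubs adjacent to their parents' images.

Only seeds go to hubs, so unused hubs are always available. All other vertices avoid $U$ and the set $S$ from the start of their step.

Let $I$ be the image when only postponed pieces remain, and let $z$ carry a seed with postponed pieces. The vertices outside $U$ used before $z$ contribute at most $\eta^2k$ to $\pi(z,I)$, by condition 1. Those used after $z$ contribute at most $\eta^2k$, by the definition of $S$. The hubs and $z$ itself contribute $O(1)$. Hence $\pi(z,I)\le3\eta^2k$.

It follows that $|\Gamma(z)\cap I|\le\eta k$, and that at most $3\eta k$ vertices $w\in\Gamma(z)$ have $|\Gamma(w)\cap I|\ge\eta k$. The postponed pieces have at most $k/2$ vertices. So, while we embed them, $z$ always has at least $6\eta k$ unused neighbours that each have at least $9\eta k$ unused neighbours. Lemma 6, with the closed set $\emptyset$, embeds these pieces one at a time. Thus $T\subseteq G$, a contradiction. ∎

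*Proof of Theorem 2.* Suppose $d(x)>K'(k+1)$. Map $r$ to $x$ and embed the branches in turn. If $W$ is the current image, then $x$ has a neighbour outside $\Lambda(W)$ by Proposition 8, and Lemma 7 embeds the next branch from there. This contradiction shows that
$$\Delta(G)\le K'(k+1).\tag{3}$$
After rescaling $\eta$, this proves Theorem 2 for large $k$. The finitely many remaining values of $k$ are covered by the theorem of Hyde and Reed [6] on increasing $C$. ∎

## 4. Two embedding lemmas

Suppose Theorem 1 is false. Then there is a sequence of counterexamples $(G,T,k)$ with $\Delta(T)=o(k)$, and in particular $k\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices. We pass to subsequences freely. We shall use that
$$k\exp(-\Omega(k/a))=o(a)\qquad\text{whenever }1\le a=o(k).\tag{4}$$

Fix a small $\gamma>0$ and $0<\xi\le(\gamma/10)^4$. A *reduced graph* has as vertices $O(1)$ disjoint vertex sets, called *clusters*, of a common size $m=\Theta(k)$. Adjacent clusters form $\xi$-regular pairs of density at least $\gamma$. Write $N^2(p)=N(N(p))$. Given an ordered edge $(p,q)$, call an ordered edge $(z,y)$ *available* if $z\in N^2(p)$ and $y\in N^2(q)$.

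A vertex is *typical* to a set $A$ if it has at least $\gamma|A|/2$ neighbours in $A$. If $A$ consists of at least $\gamma m$ vertices of a cluster, then all but $\xi m$ vertices of any adjacent cluster are typical to $A$. A vertex *sees* a cluster if it has at least $\gamma m$ neighbours there.

**Lemma 9.** Let $F$ be a tree with $|F|\le k+1$, $\Delta(F)=o(k)$ and colour classes $X,Y$. Suppose that, for some $(p,q)$, there is a probability distribution on available edges $(z,y)$ such that
$$|X|\,\mathbb P(z=v)+|Y|\,\mathbb P(y=v)\le(1-4\gamma)m\quad\text{for every cluster }v.\tag{5}$$
Then $F$ embeds. Moreover, let $u$ be a vertex outside the clusters that sees $q$ and sees a neighbour of every cluster. Then any prescribed $t\in X$ can be mapped to $u$, with all other vertices mapped into clusters.

*Proof.* Reserve $\lceil\gamma m\rceil$ vertices in each cluster. Root $F$ at $t$, which is arbitrary if not prescribed, and apply Lemma 5 with a sufficiently small constant $\beta$.

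While two seeds are joined by a path of length 2 or 3 with no inner seed, make its inner vertices seeds. Each step reduces the number of components induced by the seeds, so there remain $O(1)$ seeds. Call the non-seed neighbours of seeds *links*. There are $o(k)$ links, no two are adjacent, and each is adjacent to exactly one seed. Only seeds and links will use reserved vertices.

For $z\in N^2(p)$ fix $z^+\in N(z)\cap N(p)$. For $y\in N^2(q)$ fix $y^-\in N(y)\cap N(q)$. Seeds in $X$ go to $p$, and seeds in $Y$ go to $q$. Each component of $F$ minus the seeds will be assigned an available edge $(z,y)$. Its links in $Y$ go to $z^+$ and its links in $X$ to $y^-$. Its other vertices go to $z$ if in $X$, and to $y$ if in $Y$. This respects adjacency.

We require the image of a seed in $X$ to be typical to the reserved set of $q$. We also require it to be typical to the reserved set of $z^+$ with probability at least $1-\sqrt\xi$ over $(z,y)$. By Markov's inequality, this excludes at most $(\xi+\sqrt\xi)m$ vertices of $p$. We impose the symmetric requirements on seeds in $Y$.

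Embed from the top down. On reaching a component, sample its edge from the given distribution, conditioned on its parent seed's image being typical to the reserved set needed for the top vertex. For each cluster, the conditional expected numbers of unreserved vertices used sum to at most
$$(1-4\gamma)m/(1-\sqrt\xi)\le(1-3.5\gamma)m.$$
The squares of the component orders sum to at most $\beta k(k+1)$. For small $\beta$, Azuma's inequality shows that, with positive probability, no cluster is ever assigned more than $(1-3\gamma)m$ unreserved vertices. We stop if this bound fails.

While the bound holds, we can fix $\lceil\gamma m\rceil$ unused unreserved vertices in each of $z$ and $y$ for the current component. Embed the component and its child seeds greedily, choosing each non-seed vertex typical to the at most three sets intended for its children. Each vertex has at least $\gamma^2m/2$ candidates. At most $(3\xi+\sqrt\xi)m+\beta k+o(k)$ of them are excluded or used, so a choice exists. A seed whose parent is a seed is embedded in the same way.

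For the last assertion, choose the reserved sets inside $N(u)$ in all clusters that $u$ sees. For links adjacent to $t$, replace $z^+$ by a neighbour of $z$ that $u$ sees. ∎

**Lemma 10.** Let $H$ be a graph on $n=k-o(k)$ vertices, with $n\le k$ and $\delta(H)\ge0.6n$. Let $F$ be a forest on $n-\sigma$ vertices, where $0\le\sigma=o(k)$ and $\Delta(F)=o(k)$. If no vertex of $F$ is adjacent to more than $2\sigma+1$ leaves, then $F\subseteq H$.

*Proof.* Join one vertex from each component along a path. We may thus assume that $F$ is a tree with at most $2\sigma+3$ leaves at each vertex.

Root $F$ and take a lowest vertex $t$ with at least $n/300$ proper descendants. By taking $t$ with some of its child subtrees, write $F=F'\cup F''$, where the subtrees $F',F''$ share only $t$ and $n/300\le|F'|\le n/100$. Root both at $t$.

We choose $\Omega(n)$ *movable* vertices in $F'$. Let $j$ be the number of childless vertices of $F'$.

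- If $j\ge|F'|/10$, the movable vertices are the childless vertices whose parent is not $t$.
- Otherwise, at least $|F'|-2j$ vertices other than $t$ have exactly one child, and they form at most $2j$ paths. These paths contain at least $(|F'|-6j)/3=\Omega(n)$ disjoint three-vertex paths. Their middle vertices are movable.

Construct an embedding $\phi$ of $F'$ in depth-first order. Place $t$ arbitrarily, and place each later vertex uniformly among the unused neighbours of its parent's image. For any $u\in V(H)$, each later vertex lands in $N(u)$ with conditional probability at least $0.19$.

Let $M(u,v)$ count the movable vertices $w$ with $\phi(N_F(w))\subseteq N(u)$ and $\phi(w)\in N(v)$. For a small constant $\alpha>0$, call $u$ *good* if $M(u,v)\ge\alpha n$ for every $v$. We claim that, with probability $1-o(1)$, all but at most $\sigma$ vertices are good.

In the second case, each three-vertex path contributes to $M(u,v)$ with conditional probability at least $0.19^3$. Azuma's inequality and a union bound show that all vertices are good.

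In the first case, fix $u$. By Azuma's inequality, $\Omega(n)$ movable vertices have their parent in $N(u)$, except with probability $\exp(-\Omega(n/(\sigma+1)))$. By (4) and Markov's inequality, with probability $1-o(1)$ this fails for at most $\sigma$ vertices $u$. A second application of Azuma's inequality shows that, simultaneously for all $u,v$, at least a $0.19$ fraction of these movable vertices land in $N(v)$, up to an error $o(n)$. This proves the claim. Fix such a $\phi$.

Remove $\lfloor\alpha n/2\rfloor$ vertices from $F''$ by successively deleting leaves other than $t$. Apply the regularity lemma to $H-\phi(F')$, with $\gamma$ small in terms of $\alpha$. Each cluster is adjacent to more than half of the clusters, and $\phi(t)$ sees more than half of them. So all edges are available, and the reduced graph has a Hamilton cycle by Dirac's theorem. The uniform distribution on its cyclically oriented edges satisfies (5). Lemma 9 therefore extends $\phi$ to what remains of $F''$.

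Now restore the removed vertices one at a time. Suppose the next one has its parent at $v$. At least $\sigma+1$ vertices are unused, so some unused vertex $u$ is good. Choose a vertex $w$ counted by $M(u,v)$ that has not yet been moved. Move $w$ to $u$, and put the new vertex at $\phi(w)$. Neighbours of movable vertices never move, so this maintains an embedding. ∎

## 5. The structure around a vertex of degree at least $k$

Fix $x\in V(G)$ with $d(x)\ge k$. From now on $X,Y$ are the colour classes of $T$, with $|X|\ge|Y|$. We may assume that either $|Y|=o(k)$, in which case we call $T$ *lopsided*, or $|Y|\ge\lambda(k+1)$ for a constant $\lambda>0$.

A *twig* is a leaf in $X$ that is not adjacent to $r$. At most $|Y|$ vertices of $X$ have a child. So in a lopsided tree, all but $o(k)$ vertices are twigs.

**Proposition 11.** There are sets $L,R\subseteq V(G)$, either equal or disjoint, such that:

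- **(a)** $|L|,|R|\le k+o(k)$, and if $L\ne R$ then $|L|,|R|\le|X|+o(k)$;
- **(b)** each vertex of $L$ has $o(k)$ neighbours outside $R$, and each vertex of $R$ has $o(k)$ neighbours outside $L$;
- **(c)** $x$ has at least $\Delta(T)$ neighbours in $L\cup R$.

The proof occupies this section. Fix a small $\varepsilon>0$, small also in terms of $\lambda$ if $T$ is not lopsided. By diagonalisation, it suffices to prove the proposition for large $k$ with errors $O(\sqrt\varepsilon)k$. Constants in $O(\varepsilon)$ and $O(\sqrt\varepsilon)$ are absolute. Constants in bounds $O(k)$ and $O(1)$ on sizes may depend on $\varepsilon$.

### 5.1. The reduced graph

Section 3 applies with $\eta=1/100$, so $\Delta(G)=O(k)$ by (3). We first show that, for each vertex $v$, some set of $O(k)$ vertices receives all but $o(k^2)$ of the edges from $N(v)$.

Map $r$ to $v$, and try to embed the branches in turn with only their roots in $N(v)$. Let $W$ be the union of $N(v)$ and the current image. If an unused neighbour of $v$ has $\Delta(T)$ neighbours outside $\Lambda(W)$, then it can host the next root, and Lemma 7 completes that branch. So at some stage there is no such neighbour. Then at most $2\Delta(T)\Delta(G)=o(k^2)$ edges go from $N(v)$ to the complement of $\Lambda(W)$. By Proposition 8, $|\Lambda(W)|=O(k)$, as required.

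Let $d=\lceil1/\varepsilon\rceil$. We construct sets $N(x)=V_0\subseteq V_1\subseteq\dots\subseteq V_d$, each a union of $O(1)$ neighbourhoods, such that at most $\varepsilon^4k^2$ edges join $V_i$ to the complement of $V_{i+1}$. Given $V_i$, some set $U$ of size $O(k)$ receives all but $o(k^2)$ of its edges. Add to $V_i$ the neighbourhoods of $t$ independent uniformly random vertices of $V_i$. Since $a(1-a)^t\le1/t$ for $a\in[0,1]$, the expected number of edges from $V_i$ to uncovered vertices of $U$ is at most $|U||V_i|/t$. A large constant $t$ suffices.

Apply the regularity lemma to $G[V_d]-x$, with each cluster inside one layer $V_i\setminus V_{i-1}$, where $V_{-1}=\emptyset$. Join two clusters if they form a $\xi$-regular pair of density at least $\gamma$ and their layers are equal or consecutive. Call an edge of $G$ meeting $V_{d-1}$ *lost* if it does not run between adjacent clusters. We can choose the parameters so that $\gamma\le\varepsilon/10$, $m\le\varepsilon k$, at most $\varepsilon k$ vertices of $V_d$ lie in no cluster, and at most $2\varepsilon^3k^2$ edges are lost.

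Discard the clusters in $V_{d-1}$ that meet more than $\varepsilon km/2$ lost edges, and regard their edges as lost too. They contain at most $8\varepsilon^2k$ vertices. So every remaining cluster in $V_{d-1}$ meets at most $\varepsilon km$ lost edges.

For a set $S$ of clusters, define its *measure* by $\|S\|=|S|m/k$. Write $a\lesssim b$ for $a\le b+O(\varepsilon)$, write $a\approx b$ if both directions hold, and write $S\sqsubseteq S'$ for $\|S\setminus S'\|\lesssim0$. Let $\mathcal A$ be the set of clusters inside $N(x)$, so that $\|\mathcal A\|\gtrsim1$.

Every cluster considered below is within distance $O(1/(\lambda\sqrt\varepsilon))$ of $\mathcal A$, and within an absolute constant distance in the lopsided case. Each such cluster $v$ lies in $V_{d-1}$, so
$$\|N(v)\|\ge2/3-3\varepsilon.$$
We shall prove the following two statements.

- **(S1)** $\|N^2(p)\|\lesssim1$ for every cluster $p$ within distance 20 of $\mathcal A$.
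- **(S2)** There is a set $Z$ of clusters within distance 5 of $\mathcal A$ such that $\|Z\|\lesssim1$, the set $Z\cup N(Z)$ meets $\mathcal A$, and $N(b)\sqsubseteq Z$ for every $b\in N(Z)$.

### 5.2. Trees that are not lopsided

Put $\kappa=\lambda\sqrt\varepsilon/4$, which is much larger than $\varepsilon$.

**Claim 1.** For each ordered edge $(p,q)$ there are sets $S'\subseteq S$ such that $N(q)\subseteq S$, and $N(y)\subseteq S$ for all $y\in N(p)\setminus S'$. Moreover, one of the following holds.

- *Loose:* $\|S\|+\|S'\|\le1-\kappa$.
- *Tight:* $\|S\|+\|S'\|\lesssim1$ and $N(p)\subseteq S$.

We call $(S,S')$ a *certificate* for $(p,q)$.

*Proof.* Let $\mu=|Y|/(k+1)\in[\lambda,1/2]$. No distribution satisfies (5) for $T$. By the minimax theorem and rescaling, there is a function $w\ge0$ on the clusters with
$$\frac mk\sum_vw(v)\le1+\varepsilon,\qquad (1-\mu)w(z)+\mu w(y)\ge1\quad\text{for all available }(z,y).$$
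Let $S_t=\{v:w(v)\ge t\}$, and put $g(t)=\|S_t\|+\|S_{2-t}\|$ for $0<t<1$. Then $\int_0^1g\le1+\varepsilon$.

As $\mu\le1/2$, every available $(z,y)$ has $z\in S_t$ or $y\in S_{2-t}$. Every edge $(z,y)$ with $y\in N(p)$ or $z\in N(q)$ is available. If $g(t)\lesssim1$, then $\|S_{2-t}\|\lesssim1/2$, so $S_{2-t}$ contains no neighbourhood, and hence $N(q)\subseteq S_t$. Thus $(S_t,S_{2-t})$ has the required inclusions whenever $g(t)\lesssim1$. We may therefore assume $g>1-\kappa$ throughout, since otherwise we have a loose certificate.

Suppose some $y\in N(p)$ has $w(y)\le1-\sqrt\varepsilon$. Then $w\ge1+\lambda\sqrt\varepsilon$ on $N(y)$, so $g\ge1.3$ on $(1-\lambda\sqrt\varepsilon,1)$. This gives $\int_0^1g\ge1-\kappa+0.3\lambda\sqrt\varepsilon>1+\varepsilon$, a contradiction.

Hence $N(p)\subseteq S_t$ for all $t\le1-\sqrt\varepsilon$. Also
$$\int_0^{1-\sqrt\varepsilon}g\le1+\varepsilon-\sqrt\varepsilon(1-\kappa)\le1-\sqrt\varepsilon+2\varepsilon,$$
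so one such $t$ gives a tight certificate. ∎

Write $\operatorname{co}(u,v)=\|N(u)\cap N(v)\|$.

**Claim 2.** If $p$ and $z$ have a common neighbour $q$, then $\operatorname{co}(p,z)\gtrsim1/3$.

*Proof.* Let $(U,U')$ be a certificate for $(q,p)$, and $(S,S')$ one for $(z,q)$. Put $D=N(z)\setminus U$. Since $N(p)\subseteq U$,
$$\operatorname{co}(p,z)\gtrsim4/3-\|U\|-\|D\|.\tag{6}$$
We may assume $D\ne\emptyset$. Every $y\in D$ satisfies $N(y)\cap N(q)\subseteq U'$, because $y\notin U$.

Suppose there is $y\in D\setminus S'$. Then $N(y)\cup N(q)\subseteq S$, so $\|S\|+\|U'\|\gtrsim4/3$. As $\|U\|\gtrsim2/3$, both certificates must be tight and $\|U\|\approx2/3$. Thus $N(p)\subseteq U\sqsubseteq N(q)\subseteq S$ and $N(z)\subseteq S$. Since $\|S\|\lesssim1$, the claim follows.

Now suppose $D\subseteq S'$. We show that
$$\|U\|+\|U'\|+\|D\|\lesssim4/3-\kappa.$$
If either certificate is loose, add their bounds and use $\|S\|\gtrsim2/3$. If both are tight, then $D$ is disjoint from $N(q)\subseteq U$. So $\|N(q)\|+2\|D\|\le\|S\|+\|S'\|\lesssim1$, giving $\|D\|\lesssim1/6$, which suffices. By (6), any $y\in D$ now satisfies
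$$\operatorname{co}(q,y)\le\|U'\|\le\operatorname{co}(p,z)-\kappa/2.$$

So if the claim fails for the walk $pqz$, it fails for a walk $qzy$ with codegree smaller by at least $\kappa/2$. Repeating this $\lceil1/\kappa\rceil$ times gives a negative codegree, which is impossible. ∎

**Claim 3.** For each $p$, either $\|N^2(p)\|\le1-\kappa$ or $\|N^2(p)\cup N(p)\|\lesssim1$. In particular, (S1) holds.

*Proof.* This is immediate if the certificate for some $(p,q)$ has $N^2(p)\subseteq S$. Otherwise, for every $q\in N(p)$ there is $z\in N^2(p)\setminus S$. Then $N(z)\cap N(p)\subseteq S'$, so $\|S'\|\gtrsim1/3$ by Claim 2. The certificate is therefore tight, and $\|N(p)\cup N(q)\|\lesssim2/3$.

Thus $\|N(p)\|\approx2/3$, and $N(q)\sqsubseteq N(p)$ for all $q\in N(p)$. Each $z\in N^2(p)$ has $\operatorname{co}(p,z)\gtrsim1/3$, so double counting gives $N^2(p)\sqsubseteq N(p)$. ∎

**Claim 4.** The ends of every walk $v_0v_1v_2v_3v_4$ have a common neighbour.

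*Proof.* Suppose not. Put $M=N(v_2)$, $M_0=M\cap N(v_0)$ and $M_4=M\cap N(v_4)$. Then
$$\|N(v_0)\cup M\|+\|N(v_4)\cup M\|\ge\|N(v_0)\|+\|N(v_4)\|+\|M\|\gtrsim2.$$
By Claim 3, both terms on the left are $\approx1$. So the three neighbourhoods have measure $\approx2/3$, and $\|M_0\|\approx\|M_4\|\approx1/3$. Claim 3 also gives
$$N(b)\cup N^2(b)\sqsubseteq N(v_i)\cup M\qquad\text{for }b\in M_i,\ i\in\{0,4\}.\tag{7}$$

Let $J=N(v_1)\cap N(v_3)$, so $\|J\|\gtrsim1/3$ by Claim 2. Applying (7) to $v_1$ and $v_3$ shows that $J\sqsubseteq M$, and that $N(u)\sqsubseteq M$ for every $u\in J$. By symmetry, assume $\|J\cap M_0\|\gtrsim1/6$.

The set $(J\cap M_0)\cup M_4\subseteq M$ has measure $\gtrsim1/2$. Each of its members has neighbours of total measure $O(\varepsilon)$ in $N(v_0)\setminus M$, a set of measure $\approx1/3$. By averaging, some $y\in N(v_0)\setminus M$ has $\|N(y)\cap M\|\lesssim1/6$. For $u\in J\cap M_0$ we get $\operatorname{co}(y,u)\lesssim1/6$. But $y$ and $u$ are both adjacent to $v_0$, contradicting Claim 2. ∎

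Take $a\in\mathcal A$ and $Z=N^2(a)$. Claim 4 gives $N(N(Z))=Z$, so (S2) holds.

### 5.3. Lopsided trees

For an edge $(p,q)$, choose $z$ uniformly in $N^2(p)$ and any $y\in N(z)\cap N(p)$. As $|Y|=o(k)$, this distribution satisfies (5) unless $\|N^2(p)\|\lesssim1$. This proves (S1).

If every two clusters of $\mathcal A$ have a common neighbour, then $\mathcal A\subseteq N^2(a)\sqsubseteq\mathcal A$ for all $a\in\mathcal A$. In that case $Z=\mathcal A$ satisfies (S2).

Otherwise, take $a_1,a_2\in\mathcal A$ with disjoint neighbourhoods. We choose edges $p_1q_1$ and $p_2q_2$ with $N(q_1)\cap N(q_2)=\emptyset$ as follows.

- If $r\in X$, take $q_i=a_i$ and any $p_i\in N(a_i)$.
- If $r\in Y$, take $p_i=a_i$ and any $q_1\in N(a_1)$. Since $N(a_1)\subseteq N^2(q_1)$, (S1) lets us choose $q_2\in N(a_2)\setminus N^2(q_1)$.

**Claim 5.** Every $q\in N(p_1)$ satisfies $\|N(q_1)\cup N(q)\|<2/3+\varepsilon$.

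*Proof.* Suppose not. Choose $P_1\subseteq N(q_1)\cup N(q)$ of measure between $2/3+\varepsilon$ and $2/3+2\varepsilon$, containing as much of $N(q_1)$ as possible. Then $P_2=N(q_2)\setminus P_1$ has measure at least $0.6$. Reserve $\lceil\gamma m\rceil$ vertices of each cluster for the $o(k)$ non-twigs. Map $r$ to $x$, and embed each $F_i$ from the top down, starting with its roots.

A non-twig in $X$ goes to $p_i$, typical to the reserved set of $q_i$, and also to that of $q$ if $i=1$.

For a vertex in $Y$, first choose a cluster $v\in P_i$ with at least $\gamma m$ unused unreserved vertices. One exists because $(1-3\gamma)\|P_i\|k>|F_i|$. Put the vertex in $q_i$ if $v\in N(q_i)$, and in $q$ otherwise. Choose it typical to those unused vertices and to the reserved set of $p_i$. Then immediately put its $o(k)$ twigs in $v$.

The roots of $F_i$ must land in $a_i\subseteq N(x)$. This is automatic unless $r\in X$ and $i=1$. In that case the roots carry at most $0.66k$ twigs, since either $|F_1|\le0.66k$ or there are only two roots by Lemma 4. So for the roots we can always choose $v\in P_1\cap N(q_1)$. We have embedded $T$, a contradiction. ∎

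Let $Z=N(q_1)$ and $Q=N(p_1)$. Claim 5 gives $Z\sqsubseteq N(q)\sqsubseteq Z$ for all $q\in Q$. By double counting, apart from clusters of total measure $O(\varepsilon)$,
$$\|N(z)\cap Q\|\ge0.6\ \text{ for }z\in Z,\qquad \|N(z')\cap Q\|<0.2\ \text{ for }z'\notin Z.$$

Let $b\in N(Z)$. By (S1), $\|N(b)\cap Z\|\gtrsim1/3$, so $b$ has a neighbour $z$ with $\|N(z)\cap Q\|\ge0.6$. For every $z'\in N(b)$, (S1) gives $\|N(z)\setminus N(z')\|\lesssim1/3$, and hence $\|N(z')\cap Q\|\ge0.2$. Thus $N(b)\sqsubseteq Z$. Since $a_1\in\{p_1,q_1\}\subseteq Z\cup N(Z)$, (S2) holds.

### 5.4. Completing the proof of Proposition 11

Put $Z'=N(Z)$. By (S2), any two clusters of $Z'$ have a common neighbour, so $\|Z'\|\lesssim1$ by (S1). Hence any two clusters of $Z$ also have a common neighbour. If there is $v\in Z\cap Z'$, then $Z\cup Z'\subseteq N^2(v)$ has measure $\lesssim1$, and we replace both sets by their union.

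If $Z$ and $Z'$ are disjoint, we claim that both have measure $\lesssim|X|/k$. This is clear for lopsided trees. Otherwise $N(Z')=Z$, and for an edge $(p,q)$ from $Z$ to $Z'$, all edges from $Z$ to $Z'$ are available. Choose $z$ uniformly in $Z$, and $y$ uniformly in $N(z)$. The left side of (5) is at most $0.8m$ on $Z'$ and equals $|X|m/(\|Z\|k)$ on $Z$. So $\|Z\|\lesssim|X|/k$. The argument for $Z'$ is symmetric.

Let $L$ and $R$ consist of the vertices in clusters of $Z$ and $Z'$, respectively, that meet at most $\sqrt\varepsilon k$ lost edges. Each cluster keeps all but at most $2\sqrt\varepsilon m$ vertices. Thus (a) and (b) hold with errors $O(\sqrt\varepsilon)k$. Finally, $x$ has at least $m/2\ge\Delta(T)$ neighbours in $L\cup R$. ∎

## 6. Proof of Theorem 1

Take $L,R$ from Proposition 11. Every vertex of $L$ has at least $2k/3-o(k)$ neighbours in $R$, and conversely.

Let $E$ be the set of vertices outside $L\cup R$ with at most $k/100$ neighbours in $L\cup R$. Only $o(k^2)$ edges leave $L\cup R$, so only $o(k)$ vertices lie outside $L\cup R\cup E$. Hence every vertex of $E$ has at least $0.65k$ neighbours in $E$.

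### 6.1. No vertex has many neighbours in two parts

**Lemma 12.** There is no subsequence along which some vertex $v$ satisfies one of the following.

- **(i)** It has at least $\Delta(T)$ neighbours in $L\cup R$ and $\Omega(k)$ neighbours in $E$.
- **(ii)** We have $L\ne R$, and $v$ has $\Omega(k)$ neighbours in each of $L$ and $R$.

*Proof.* In each case we embed $T$.

**(i)** Map $r$ to $v$, and the roots of $F_1$ into $L\cup R$. Embed the rest of $F_1$ greedily in $G$, using $L\cup R$ whenever possible. This succeeds because $|F_1|\le\lfloor2k/3\rfloor\le\delta(G)$. No vertex leaves $L\cup R$ until $2k/3-o(k)$ have been embedded, so only $o(k)$ vertices of $E$ are used. Now embed $F_2$ greedily in $E$, roots first.

**(ii), $T$ not lopsided.** It suffices to find a vertex $t$ and a proper 2-colouring of $T-t$ with both classes of size at most $2k/3-\Omega(k)$. We then map $t$ to $v$ and embed the classes greedily in $L$ and $R$, starting with the neighbours of $t$.

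Give weight $1$ to vertices of $X$ and $-1$ to vertices of $Y$. The total weight is $a=|X|-|Y|$. If $a\le6$, the original colouring works. Otherwise, direct each edge of $T$ towards a side of weight greater than $a/2$, if there is one. Some vertex $t$ has no outgoing edge.

Every component of $T-t$ has weight at most $a/2$, and the positive weights sum to at least $a-1$. So some union of components has weight in $[a/3,2a/3]$. Swap the colours on this union. The class sizes now differ by at most $a/3+1$, so both are at most $2k/3-|Y|/3+1$.

**(ii), $T$ lopsided.** Map $r$ to $v$. If $|F_1|\le0.66k$, embed greedily between $L$ and $R$, roots first, with $X\cap F_1$ in $R$ and $X\cap F_2$ in $L$. Each side receives at most $0.66k+o(k)$ vertices.

Otherwise, let $B_1,B_2,B_3$ be the large branches from Lemma 4, and let $b<0.02k$ be the total order of the other branches. Put $x_i=|X\cap B_i|$, $y_i=|Y\cap B_i|$ and $y=y_1+y_2+y_3$. Since $\Delta(T)=o(k)$, we have $y\to\infty$. By averaging, label the branches so that
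$$x_1+x_2+y_3\le\tfrac23(k-b)-\tfrac13y.$$
Assign to $R$ the sets $X\cap(B_1\cup B_2)$ and $Y\cap B_3$, and the smaller colour class of each other branch. Assign the rest of $T-r$ to $L$. At most $2k/3-y/3-b/6$ vertices are assigned to $R$.

First embed everything except the twigs of $B_1,B_2,B_3$, roots first. Place each vertex uniformly among the unused neighbours of its parent's image on the assigned side. There are always $\Omega(k)$ choices. At most $y+b$ vertices go to $L$, since $B_3$ has at most $y_3$ non-twigs in $X$.

Vertices of $L$ have $o(k)$ neighbours in $L$. So any two of the tree vertices sent to $L$ have adjacent images with probability $o(1)$. Call a vertex of $Y\cap(B_1\cup B_2)$ *safe* if its image has at most $(y+b)/6$ neighbours among these images. By Markov's inequality, each is safe with probability $1-o(1)$. Fix an outcome in which safe vertices carry at least $k/2$ twigs.

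Next embed the twigs of $B_1\cup B_2$, taking those with unsafe parents first and using $R$ whenever possible. All but the last $o(k)$ of them fit in $R$. Each of the last ones has a safe parent, whose image has at most
$$1+\Big(\frac{2k}3-\frac y3-\frac b6\Big)+\frac{y+b}6=\frac{2k}3+1-\frac y6<\Big\lfloor\frac{2k}3\Big\rfloor$$
used neighbours. So it can be placed somewhere in $G$.

Finally, at most $0.02k+o(k)$ vertices of $L$ are used, and the at most $0.34k$ twigs of $B_3$ fit there greedily. ∎

By Lemma 12, every vertex has all but $o(k)$ of its neighbours in one of $L,R,E$. For $x$, this set is not $E$, by Proposition 11(c) and Lemma 12(i). By symmetry, assume it is $L$.

Call $R,L,E$ the *partners* of $L,R,E$, respectively. Add each of the $o(k)$ remaining vertices to the set whose partner contains almost all its neighbours, and remove $x$ from its set. Now $L,R,E$ cover $V(G)\setminus\{x\}$, and Proposition 11(a) still holds. Every vertex in one of these sets has at least $2k/3-o(k)$ neighbours in its partner.

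Choose $k$ neighbours of $x$, as many as possible in $L$. Let $A$ be the set of those in $L$, and write $|A|=k-s$. Call the other $s$ the *outer neighbours* of $x$. Then $s=o(k)$ and $|L\setminus A|=o(k)$.

### 6.2. The case $L=R$

Here $\delta(G[A])\ge0.6|A|$, and the outer neighbours lie in $E$. Let $\ell$ be the largest number of leaves adjacent to one vertex of $T$. For any $t$, each vertex of the forest $T-t$ is adjacent to at most $\ell+1$ leaves of that forest.

Suppose $s\le\ell/2$. Let $t$ be adjacent to $\ell$ leaves, and delete $t$ and these leaves. The remaining forest embeds in $G[A]$ by Lemma 10, with $\sigma=\ell-s\ge\ell/2$. Map $t$ to $x$ and add its leaves greedily, using $d(x)\ge k$.

Suppose $s>\ell/2$. Let $t$ be a lowest vertex with at least $4s$ proper descendants. Its child subtrees have at most $4s$ vertices each, and fewer than $2s$ of them are single vertices. Using only those with at least two vertices, choose at most $s$ child subtrees of total order between $2s$ and $6s$.

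Map $t$ to $x$ and embed these subtrees greedily in $E$, with their roots on outer neighbours. The rest of $T-t$ embeds in $G[A]$ by Lemma 10, with $s\le\sigma\le5s$. In both cases $T\subseteq G$, a contradiction.

### 6.3. The case $L\ne R$

Since $|L|\ge k-o(k)$, Proposition 11(a) shows that $T$ is lopsided. The outer neighbours lie in $R\cup E$. Let $\ell$ now be the largest number of leaves adjacent to a vertex of $Y$, so $1\le\ell=o(k)$.

**Lemma 13.** Let $T'$ be a subtree of $T$, let $t\in Y\cap T'$, and let $J\subseteq V(G)\setminus\{x\}$ have size $o(k)$. If $|X\cap T'|\le|A\setminus J|-\ell/2$, then $T'$ embeds in $G-J$ with $t$ at $x$, with $X\cap T'$ in $A$, and with the other vertices in $R$.

*Proof.* Set aside the leaves of $T$ in $X\cap T'$ that are not adjacent to $t$. Embed the remaining $o(k)$ vertices starting from $t\mapsto x$, choosing each image uniformly among the permitted unused neighbours of its parent's image.

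A fixed $u\in A$ misses at most $k/3+o(k)$ vertices of $R$. So each vertex of $Y\setminus\{t\}$ in $T'$ lands outside $N(u)$ with conditional probability at most $0.55$. Call $u$ *bad* if more than $0.6k$ of the leaves set aside have their parent outside $N(u)$. By Azuma's inequality, this has probability $\exp(-\Omega(k/\ell))$. By (4), some outcome has at most $\ell/2$ bad vertices.

We match the leaves set aside to unused vertices of $A\setminus J$ by Hall's theorem. For a nonempty set of at most $0.6k$ leaves, any one parent supplies enough candidates. For a larger set, every unused vertex of $A\setminus J$ that is not bad is a candidate for some member. There are enough of these by the hypothesis on $|X\cap T'|$. ∎

Suppose first that $s\le|Y|-1+\ell/2$. Take $t\in Y$ with $\ell$ adjacent leaves, and delete these leaves to obtain $T'$. Then
$$|X\cap T'|=k+1-|Y|-\ell\le|A|-\ell/2.$$
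Embed $T'$ by Lemma 13 with $J=\emptyset$, and restore the leaves using $d(x)\ge k$.

We may therefore assume $s>|Y|-1+\ell/2$. Then vertices of $X$ have degree at most $|Y|\le s$, and vertices of $Y$ have degree at most $\ell+|Y|-1\le2s$.

Suppose some $t\in Y$ has $|T(t)|\ge k/10$. Take its child subtrees in decreasing order of size until their union $F$ has at least $k/25$ vertices. Since $t$ has at most $2s$ children, at most $s$ subtrees are needed. By the choice of $r$, we have $|F|\le(k+1)/2$.

Put the roots of $F$ on outer neighbours. Embed its other non-twigs greedily, always passing to the partner set. This uses a set $J$ of $o(k)$ vertices and places $Y\cap F$ in $L\cup E$. Embed $T-F$ by Lemma 13, with $t$ at $x$. Only $o(k)$ vertices of $R\cup E$ are now used, so the remaining twigs of $F$ fit there greedily.

Finally, suppose there is no such $t$. Then $r\in X$, there are at most $s$ branches, and each has fewer than $k/10$ vertices. Divide them into two forests of order at most $0.6k$ each. Map $r$ to $x$, the roots of the first forest into $A$, and the roots of the second to outer neighbours. Continue greedily, always passing to the partner set.

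The vertices of $X$ in the first forest go to $R$, and those in the second go to $L\cup E$. Since $|Y|=o(k)$, each of $L,R,E$ receives at most $0.6k+o(k)$ vertices, so the embedding succeeds.

In every case $T\subseteq G$. This contradiction proves Theorem 1. ∎
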